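\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Coker{\operatorname{Coker}}
\newcommand\id{\operatorname{Id}}
\newcommand\ma{\mathcal A}
\newcommand\mcp{\mathcal P}
\newcommand\ms{\mathcal S}
\newcommand\mt{\mathcal T}
\newcommand\mcu{\mathcal U}
\newcommand\bfD{\mathbf D}
\newcommand\bfK{\mathbf K}
\newcommand\mbz{\mathbb Z}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Krause and Ye that the bounded
derived category of an abelian category with enough projectives has
the same graded center as its subcategory of perfect complexes.
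\end{abstract}

\title{On the center of a bounded derived category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The graded center of a triangulated category is a ring of operators
which act naturally on all objects at once and may shift degrees. Its
elements are families of morphisms indexed by the whole category, so
it is useful to know when a subcategory suffices to compute it. Let
$\ma$ be an abelian category with enough projectives, and write $\mcp$
for the subcategory they form. Krause and Ye showed that restriction
is an isomorphism $Z^*(\bfD^b(\ma))\cong Z^*(\bfK^b(\mcp))$; see
\cite[Theorem~2.5]{KY}. Bobi\'nski's computation for derived discrete
algebras \cite{Bo} starts from this result.

The proof in \cite{KY} extends a natural transformation from the
truncations of a complex of projectives to the complex itself. One
induction adjusts chain representatives until they fit together, and a
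second one extends null-homotopies. Chen and Ye also use truncated
resolutions, to carry isomorphisms of triangle functors from
$\bfK^b(\mcp)$ to $\bfD^b(\ma)$; see \cite[Theorem~6.1]{CY}. Closely
related is Krause's description of the bounded derived category of a
coherent ring as a completion of the perfect complexes
\cite{Kr1,Kr2}. It is obtained from homotopy colimits in a larger
category, Milnor's exact sequence, and the vanishing of phantom maps.

In this article, we deduce the theorem from a single observation: a
map into a bounded complex involves only finitely many terms of its
source. It follows that a complex of projectives is the colimit of its
truncations in $\bfD^b(\ma)$, in the ordinary categorical sense. The
universal property of this colimit gives the existence, uniqueness,
naturality and sign of the extension. The argument needs neither of the
two inductions, and it uses no exact triangles, infinite coproducts or
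completions. Its only outside input is the textbook fact which already
underlies the description of $\bfD^b(\ma)$ by projective resolutions.

The ingredients have precedents. The use of truncations, the equation
\eqref{eq:ext} and the computation checking naturality come from
\cite{KY}. For module categories, the colimit statement is implicit in
\cite{Kr1} and \cite[\S8]{Kr2}. Extending along colimits is the usual
way to exploit a dense subcategory \cite[X.6]{ML}. Our contribution is
to prove the colimit statement directly for any $\ma$, by making the
target bounded, and to let it replace the constructions in \cite{KY}.

The complete proof is in \S2. In \S3, we record some consequences and
variants, which are not needed for the theorem.

\section{Restriction to perfect complexes}

\begin{defn}
Given a triangulated category $\mcu$ with suspension $\Sigma$ and an
integer $t$, write $Z^t(\mcu)$ for the group of natural transformations
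$\eta\colon\id\to\Sigma^t$ with $\eta\Sigma=(-1)^t\Sigma\eta$. Under
composition these groups form a graded commutative ring $Z^*(\mcu)$,
the \emph{graded center} of $\mcu$. As in \cite{KY}, we allow it to be
a proper class.
\end{defn}

Fix an abelian category $\ma$ with enough projectives, and let $\mcp$
be its full subcategory of projectives. Differentials lower degrees,
and the shift $\Sigma$, with $(\Sigma X)_j=X_{j-1}$, is an automorphism
of the homotopy category $\bfK=\bfK(\ma)$. We work with two full
subcategories of $\bfK$,
\[
\ms=\bfK^b(\mcp)\ \subseteq\ \mt=\bfK^{+,b}(\mcp).
\]
The objects of $\mt$ are the complexes $X$ of projectives with $X_j=0$
for $j\ll0$ and $H_j(X)=0$ for $j\gg0$. Those of $\ms$ are the bounded
complexes of projectives, which we call \emph{perfect}.

Recall the following standard fact \cite[Corollary~10.4.7]{We}.
\begin{itemize}
\item[$(*)$] If $X$ is a complex of projectives with $X_j=0$ for
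$j\ll0$, then every quasi-isomorphism $Y\to B$ induces a bijection
$\Hom_\bfK(X,Y)\to\Hom_\bfK(X,B)$.
\end{itemize}
Together with the existence of projective resolutions, it gives the
usual triangle equivalence $\mt\simeq\bfD^b(\ma)$, by which we identify
the graded centers of these two categories.

\begin{thm}[Krause--Ye]\label{main}
For every abelian category $\ma$ with enough projectives, restriction
along $\bfK^b(\mcp)\subseteq\bfK^{+,b}(\mcp)\simeq\bfD^b(\ma)$ is an
isomorphism of graded commutative rings
\[
Z^*(\bfD^b(\ma))\xrightarrow{\ \sim\ }Z^*(\bfK^b(\mcp)).
\]
\end{thm}

For $X\in\mt$ and $n\in\mbz$, let $\iota^nX$ be the subcomplex formed
by the terms $X_j$ with $j\le n$. It is perfect, and we denote its
inclusion by $i^n_X\colon\iota^nX\to X$.

\begin{lem}\label{colim}
Each $X\in\mt$ is the colimit in $\mt$ of its truncations. That is,
for every $Y\in\mt$, restriction along the $i^n_X$ is a bijection
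\[
\Hom_\bfK(X,Y)\xrightarrow{\ \sim\ }\varprojlim_n\Hom_\bfK(\iota^nX,Y).
\]
\end{lem}

\begin{proof}
Choose $b$ with $H_j(Y)=0$ for $j>b$. The projection of $Y$ onto
\[
B=(\cdots\to0\to\Coker d^Y_{b+1}\to Y_{b-1}\to Y_{b-2}\to\cdots)
\]
is a quasi-isomorphism, so by $(*)$ we may replace $Y$ with $B$ on both
sides. Since $B_j=0$ for $j>b$, chain maps $X\to B$ and homotopies
between them involve only the terms $X_j$ with $j\le b+1$. Hence
$\Hom_\bfK(X,B)\to\Hom_\bfK(\iota^nX,B)$ is bijective for every $n>b$.
The inverse system is therefore eventually constant, with value
$\Hom_\bfK(X,B)$.
\end{proof}

\begin{prop}\label{extend}
Let $G\colon\mt\to\mt$ be any functor. Every natural transformation
$\eta\colon\id|_\ms\to G|_\ms$ is the restriction of exactly one
natural transformation $\tilde\eta\colon\id\to G$.
\end{prop}

\begin{proof}
Let $X\in\mt$. The morphisms
$G(i^n_X)\,\eta_{\iota^nX}\colon\iota^nX\to GX$ are compatible, because
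$\eta$ is natural for the inclusions $\iota^nX\to\iota^{n+1}X$. By
Lemma~\ref{colim}, there is a unique $\tilde\eta_X\colon X\to GX$ with
\begin{equation}\label{eq:ext}
\tilde\eta_X\,i^n_X=G(i^n_X)\,\eta_{\iota^nX}\qquad\text{for all }n.
\end{equation}
Any natural extension of $\eta$ satisfies \eqref{eq:ext}, so there is
at most one. If $X$ is perfect, then $i^n_X$ is the identity for large
$n$, and thus $\tilde\eta_X=\eta_X$.

To check naturality, let $f\colon X\to Y$ be a chain map between
objects of $\mt$. It restricts to $f^n\colon\iota^nX\to\iota^nY$, with
$f\,i^n_X=i^n_Y\,f^n$. From \eqref{eq:ext} and the naturality of $\eta$
we get, for all $n$,
\[
\tilde\eta_Y\,f\,i^n_X
=G(i^n_Y)\,\eta_{\iota^nY}\,f^n
=G(i^n_Y\,f^n)\,\eta_{\iota^nX}
=G(f)\,\tilde\eta_X\,i^n_X.
\]
Lemma~\ref{colim} now gives $\tilde\eta_Y\,f=G(f)\,\tilde\eta_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
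Restriction is a homomorphism of graded rings, and it is injective by
Proposition~\ref{extend} with $G=\Sigma^t$. Given $\eta\in Z^t(\ms)$,
let $\tilde\eta\colon\id\to\Sigma^t$ be its extension. Then
$(-1)^t\Sigma^{-1}\tilde\eta\Sigma\colon\id\to\Sigma^t$ also extends
$\eta$, so it equals $\tilde\eta$. This says that
$\tilde\eta\in Z^t(\mt)$, and restriction is surjective.
\end{proof}

\section{Consequences and variants}

The observation behind Lemma~\ref{colim} also recovers
\cite[Corollary~2.8]{KY}.

\begin{cor}
The rings in Theorem~\ref{main} vanish in negative degrees.
\end{cor}

\begin{proof}
Let $t<0$, $\eta\in Z^t(\ms)$ and $X\in\ms$. We show by induction on
$n$ that $\eta$ vanishes on $Y=\iota^nX$. This suffices since $Y=X$ for
$n\gg0$, and it is clear for $n\ll0$, where $Y=0$. If $\eta$ vanishes
on $\iota^{n-1}X=\iota^{n-1}Y$, then $\eta_Y\,i_Y^{n-1}=0$ by
naturality. As $\Sigma^tY$ is zero in degrees $\ge n$, a null-homotopy
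of this composite, extended by zero, is a null-homotopy of $\eta_Y$.
\end{proof}

\begin{rem}
The value of $\tilde\eta$ at an object $M$ of $\ma$ can be read off
from one perfect complex. Let $\varepsilon\colon X\to M$ be a
projective resolution, let $\eta\in Z^t(\ms)$ with $t\ge0$, and
represent $\eta_{\iota^{t+1}X}$ by a chain map $\zeta$. Then
$\tilde\eta_M\in\Ext^t_\ma(M,M)=\Hom_\bfK(X,\Sigma^tM)$ is the class of
the cocycle
\[
X_t\xrightarrow{\ \zeta_t\ }X_0\xrightarrow{\ \varepsilon\ }M.
\]
Indeed, \eqref{eq:ext} shows that the two agree on $\iota^{t+1}X$, and
the proof of Lemma~\ref{colim} applies with $B=\Sigma^tM$ and $b=t$.
\end{rem}

\begin{rem}
(1) Lemma~\ref{colim} holds in any full subcategory of $\mt$ containing
$\ms$, since such a subcategory contains all truncations. The same
proof therefore gives $Z^*(\mcu)\cong Z^*(\ms)$ for every full
triangulated subcategory $\mcu$ with $\ms\subseteq\mcu\subseteq\mt$.

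(2) The sign $(-1)^t$ enters only in the last step of the proof of
Theorem~\ref{main}. Omitting it gives the corresponding isomorphism for
transformations with $\eta\Sigma=\Sigma\eta$, which is stated in
\cite[Theorem~1.2]{Bo}.

(3) If $\ma$ has enough injectives, forming the subcategory
$\mathcal I$, then the theorem for $\ma^{\mathrm{op}}$ gives
$Z^*(\bfD^b(\ma))\cong Z^*(\bfK^b(\mathcal I))$, as noted in
\cite[Remark~2.9]{KY}.
\end{rem}

\end{document}
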